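# Monotonicity of the Electronic Energy of Neutral Thomas–Fermi Molecules

Claude

*Autonomous unpublished manuscript*

*Summary:*
We show that the electronic energy of a neutral Thomas–Fermi molecule cannot decrease when its nuclei are rearranged so that no distance between them decreases. The number of nuclei and their charges are arbitrary, and the rearrangement need not come from a continuous expanding motion. This settles, for neutral molecules, the electronic part of a conjecture made by Lieb in 1981. It follows from a sharp Lipschitz bound for the total energy in terms of the Coulomb repulsions of the pairs of nuclei. We also obtain the part of the conjecture concerning the total energy, for neutral molecules of small diameter. The proofs lift the Thomas–Fermi equation to an elliptic system in seven dimensions.

## 1. INTRODUCTION

We study how the Thomas–Fermi energy of a molecule depends on the positions of its nuclei. The nuclei are fixed point charges, and the electrons form a fluid which is attracted to them, repels itself, and resists compression. The energy of the fluid at equilibrium is the electronic energy. Adding the repulsion between the nuclei gives the total energy. Pulling the nuclei apart should bind the electrons less tightly, and so raise the electronic energy. In this paper we prove that it does, whenever the molecule is neutral.

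To fix the model, place charges $z_1,\dots,z_K>0$ at distinct points $R_1,\dots,R_K$ of $\mathbb R^3$. Write $Z=\sum z_j$ and $r_{ij}=|R_i-R_j|$. For a constant $\gamma>0$, the electronic energy of the neutral molecule is

$$e(R)=\inf_\rho\Big\{\frac35\gamma\int\rho^{5/3}-\sum_jz_j\int\frac{\rho(x)\,dx}{|x-R_j|}+\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy\Big\},$$

the infimum being over $0\le\rho\in L^{5/3}$ with $\int\rho=Z$. The total energy is $E(R)=e(R)+U(R)$, where $U(R)=\sum_{i<j}z_iz_j/r_{ij}$. See [13] and [11] for the general theory. Call $R'$ an *expansion* of $R$ if $r'_{ij}\ge r_{ij}$ for all $i,j$. Lieb [11, Section IV] conjectured that under any expansion $e$ increases and $E$ decreases, for positive ions as well as for neutral molecules.

Teller's theorem ([16], [13]) says that $E$ is smallest when the atoms are infinitely far apart. Balàzs [4] proved monotonicity of $E$ for two equal nuclei, and Benguria and Lieb [6] proved it for uniform dilations of neutral molecules. The closest earlier result we know is that of Benguria [5], who obtained the monotonicity of both $e$ and $E$ for two nuclei, and for certain special displacements of more than two. For the Schrödinger operator with a single electron, monotonicity of the electronic energy was proved by Lieb and Simon [14] for two nuclei, and by Lieb [12] for all expansions.

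Our first result, Theorem 5.3, compares any two configurations of the same charges:

$$|E(R)-E(R')|\le\sum_{i<j}z_iz_j\Big|\frac1{r_{ij}}-\frac1{r'_{ij}}\Big|. \tag{1.1}$$

The constant 1 is best possible. For an expansion the right side equals $U(R)-U(R')$, and so

$$e(R')\ge e(R)\qquad\text{for every expansion }R'\text{ of }R.$$

Our second result, Theorem 5.6, bounds $e(R')-e(R)$ from above. It shows that $E(R')\le E(R)$ for every expansion $R'$ of diameter at most $cZ^{-1/3}$, where $c>0$ depends only on $\gamma$. We do not prove the monotonicity of $E$ for larger molecules, and we do not treat ions (see Remark 5.7).

It is not enough to study the forces on the nuclei, because an expansion need not be reachable by a motion in $\mathbb R^3$ along which all distances increase. Such a motion always exists in $\mathbb R^6$ ([2], [7]), and six dimensions may be needed [9]. We therefore extend the energy to nuclei in $\mathbb R^7$. Its derivative along a motion is a sum over pairs of nuclei, and we show that each pair coefficient is dominated in absolute value by its Coulomb counterpart.

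This plan follows work on the Kneser–Poulsen conjecture. Csikós [10] wrote the derivative of the volume of a union of balls as a sum over pairs. Bezdek and Connelly [7] gained two dimensions at the cost of one derivative, and Aishwarya and Li [1] iterate that exchange for integrals of Gaussian convolutions. For a nonlinear equation the corresponding device is the dimensional reduction of Parisi and Sourlas [15], read in reverse as in [17], and we use it twice. The resulting system is not cooperative, so the positivity of its solutions is the main difficulty. We derive it in Section 3 from a logarithmic convexity property. That property is proved by a continuity method in the manner of Caffarelli and Friedman [8], with a moving null vector as in the tensor maximum principle of Andrews [3]. Section 4 estimates the pair coefficients, and Section 5 returns to three dimensions. Only standard elliptic theory is used without proof.

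## 2. PRELIMINARIES

2.1. **Notation.** Changing the unit of length changes $\gamma$ and multiplies $e$, $U$ and $E$ by a common factor. So we take $\gamma=(4\pi)^{2/3}$. We use two parameters $\alpha,\delta>0$, which stay fixed until we let first $\delta\to0$ and then $\alpha\to\infty$. For $u>0$ set

$$f(u)=u^{3/2},\qquad F(u)=\int_\delta^u\big(f(w)-f(\delta)\big)\,dw,\qquad W_0=f'(\delta).$$

The letter $C$ stands for a constant which need not be the same at each occurrence.

2.2. **Facts about Gaussian charges.** For $t\ge0$ let

$$\eta(t)=4\pi^{-1/2}\alpha^{3/2}e^{-\alpha t},\qquad v(t)=v_\alpha(t)=\pi^{-1/2}\int_0^\alpha a^{-1/2}e^{-at}\,da,\qquad k=-v',\qquad l=v''.$$

Then $v_\alpha(t)\uparrow t^{-1/2}$ as $\alpha\to\infty$, and

$$6k-4tl=\eta,\qquad 0<v\le 2\sqrt\alpha,\qquad 0<k\le t^{-3/2},\qquad 0<l\le t^{-5/2}. \tag{2.1}$$

Given points $R_j$ of $\mathbb R^3$ or $\mathbb R^7$, write $\eta_j,v_j,k_j,l_j$ for these functions evaluated at $t=|x-R_j|^2$. Put

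$$\nu=\sum_jz_j\eta_j,\qquad D_{ij}=|R_i-R_j|^2.$$

In $\mathbb R^3$ we have $\int\eta_j=4\pi$, and the identity in (2.1) reads $-\Delta v_j=\eta_j$. In $\mathbb R^7$, that identity and its first two derivatives give

$$-\Delta v_j=8k_j+\eta_j,\qquad-\Delta k_j=4l_j+\alpha\eta_j,\qquad-\Delta l_j=\alpha^2\eta_j, \tag{2.2}$$

and also

$$|\nabla k_j|^2=4|x-R_j|^2\,l_j^2\le6k_jl_j. \tag{2.3}$$

**Lemma 2.1.** *Let $\omega^0=-4\pi v'_{\alpha/2}$. Then*

$$\pi^{-2}\int_{\mathbb R^7}\eta_i(\alpha^2k_j+\alpha l_j)=\omega^0(D_{ij}).$$

*Proof.* With $b=a\alpha/(a+\alpha)$, Gaussian integration in $x$ turns the left side into

$$4\sqrt\pi\int_0^\alpha\frac{\alpha^{5/2}a^{1/2}}{(a+\alpha)^{5/2}}\,e^{-bD_{ij}}\,da=4\sqrt\pi\int_0^{\alpha/2}b^{1/2}e^{-bD_{ij}}\,db.\qquad\square$$

2.3. **Facts about the Thomas–Fermi energy.** In this subsection we work in $\mathbb R^3$. Write $\|m\|_*^2=\iint m(x)m(y)(4\pi|x-y|)^{-1}dx\,dy$, and let

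$$I_\alpha(R)=\inf\Big\{\frac35\int n^{5/3}+\frac12\|\nu-n\|_*^2\ :\ 0\le n\in L^{5/3},\ \int n=4\pi Z\Big\}.$$

**Lemma 2.2.** *As $\alpha\to\infty$, $\ I_\alpha(R)-I_\alpha(R')\to4\pi\big(E(R)-E(R')\big)$.*

*Proof.* Setting $n=4\pi\rho$ and expanding the square gives

$$I_\alpha(R)=c_\alpha+4\pi\sum_{i<j}z_iz_jv_{\alpha/2}(D_{ij})+4\pi e_\alpha(R).$$

Here $c_\alpha$ does not depend on $R$, and $e_\alpha$ is defined like $e$, with $v_j$ in place of $|x-R_j|^{-1}$. For each $\rho$ the functional defining $e_\alpha$ decreases to the one defining $e$. Hence $e_\alpha\downarrow e$. $\square$

**Lemma 2.3.** *Let $\phi\ge\delta$ be a smooth solution of $-\Delta\phi+f(\phi)=f(\delta)+\nu$ in $\mathbb R^3$, such that $\phi-\delta$ and its derivatives decay exponentially. Then*

$$J_3=\int_{\mathbb R^3}\Big(\nu(\phi-\delta)-\frac12|\nabla\phi|^2-F(\phi)\Big)$$

*satisfies $I_\alpha(R)-4\pi Z\delta\le J_3\le I_\alpha(R)$.*

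*Proof.* For $n\ge0$ let $F^*(n)=\int_0^n\big((f(\delta)+w)^{2/3}-\delta\big)\,dw$. Then

$$\tfrac35n^{5/3}-\delta n\le F^*(n)\le\tfrac35n^{5/3}. \tag{2.4}$$

For any $n$ allowed in the definition of $I_\alpha$, the inequalities of Young and Cauchy–Schwarz give

$$F^*(n)\ge(\phi-\delta)n-F(\phi),\qquad\frac12\|\nu-n\|_*^2\ge\int(\phi-\delta)(\nu-n)-\frac12\int|\nabla\phi|^2.$$

Both are equalities for $n=f(\phi)-f(\delta)=\nu+\Delta\phi$, which is nonnegative and has integral $4\pi Z$. So $J_3$ is the minimum of $\int F^*(n)+\frac12\|\nu-n\|_*^2$. Now use (2.4). $\square$

2.4. **Facts about linear equations.** From here on, functions are defined on $\mathbb R^7$ unless we say otherwise. By the maximum principle we mean the following statement: if $W\ge0$, $u\in C^2$ vanishes at infinity, and $(-\Delta+W)u\ge0$, then $u\ge0$.

The operator $G=(-\Delta+W_0)^{-1}$ is convolution with a positive, radial, integrable kernel. This kernel decays exponentially, and it increases to the Newtonian kernel as $\delta\downarrow0$.

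Let $\mathcal H^m$ be the $L^2$ Sobolev space of order $m$. Then $\mathcal H^4$ is an algebra, and $\mathcal H^6$ embeds in the space of $C^2$ functions which vanish at infinity along with their first two derivatives. Multiplication by an element of $\mathcal H^4$ is compact from $\mathcal H^6$ to $\mathcal H^4$. Each linear system below differs by such multiplications from a triangular system with constant coefficients and diagonal entries $-\Delta+W_0$. It is therefore Fredholm of index zero from $\mathcal H^6$ to $\mathcal H^4$, and is invertible once it is injective.

## 3. THE LIFTED POTENTIAL $\Phi$

Let $z_j\ge0$ and $R_j\in\mathbb R^7$. We consider the system

$$-\Delta\phi+f(\phi)=8\psi+f(\delta)+\nu, \tag{3.1}$$

$$-\Delta\psi+f'(\phi)\psi=4\chi+\alpha\nu, \tag{3.2}$$

$$-\Delta\chi+f'(\phi)\chi+f''(\phi)\psi^2=\alpha^2\nu. \tag{3.3}$$

A *solution* will always have $\phi-\delta,\psi,\chi\in\mathcal H^6$ and $\inf\phi>0$, and distances between solutions are measured in $\mathcal H^6$. Solutions are smooth, by elliptic regularity. We write

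$$W=f'(\phi),\qquad H=-\Delta+W,\qquad p=f''(\phi)\psi.$$

The three equations can be combined by means of a real variable $s$. Set

$$\Phi=\phi+s\psi+\tfrac12s^2\chi,\qquad N=f(\delta)+e^{\alpha s}\nu,\qquad L=\Delta-4s\,\partial_s^2+8\,\partial_s,$$

where $\Delta$ acts on $x$. Then (3.1)–(3.3) say exactly that

$$-L\Phi+f(\Phi)=N+O(s^3). \tag{3.4}$$

Let $X_m=\partial_m+2x_m\partial_s$ for $1\le m\le7$. Throughout this section, $X$ and $Y$ denote operators of the form

$$X=\sum_m\xi_mX_m+\kappa\,\partial_s,\qquad Y=X+a,$$

with constant $\xi\in\mathbb R^7$ and $\kappa,a\in\mathbb R$. They commute with one another. The family of all $X$ is invariant under translations of $x$, as is $L$. A direct calculation gives $XL=(L-4\partial_s)X$, and hence

$$X^2L=(L-8\partial_s)X^2,\qquad\text{where }L-8\partial_s=\Delta\text{ at }s=0. \tag{3.5}$$

Each $e^{\alpha s}\eta_j$ is an eigenfunction of every $Y$, with a real eigenvalue. Therefore

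$$(X+a)^2N\ge a^2f(\delta). \tag{3.6}$$

Call a smooth function $\Phi(x,s)$ *admissible* if $\Phi(x,0)>0$ and $(Y^2\Phi)(x,0)\ge0$ for all $x$ and $Y$. This says that along $s=0$ the function $\log\Phi$ has a nonnegative Hessian in the variables $(x,\,s-|x|^2)$. For any such function we let $\phi,\psi,\chi$ be the values of $\Phi,\partial_s\Phi,\partial_s^2\Phi$ at $s=0$. If the point under consideration is taken as the origin, then at that point

$$Y^2\Phi=\xi\cdot(\nabla^2\phi)\xi+2\psi|\xi|^2+2\kappa\,\xi\cdot\nabla\psi+\kappa^2\chi+2a(\xi\cdot\nabla\phi+\kappa\psi)+a^2\phi. \tag{3.7}$$

**Lemma 3.1.** *An admissible solution satisfies $\psi^2\le\phi\chi$ and*

$$0\le\chi\le\sum_jz_jl_j,\qquad0\le\psi\le\sum_jz_jk_j,\qquad0\le\phi-\delta\le\sum_jz_jv_j.$$

*The functions $\phi-\delta,\psi,\chi$ and their derivatives decay exponentially. The admissible solutions for $(z,R)$ in a compact set form a compact set.*

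*Proof.* Taking $\xi=0$ in (3.7) gives $\psi^2\le\phi\chi$, so $\chi\ge0$. The maximum principle, applied to (3.2) and then to (3.1), gives $\psi\ge0$ and $\phi\ge\delta$. Since $f$ is convex,

$$(-\Delta+W_0)\chi\le\alpha^2\nu,\qquad(-\Delta+W_0)\psi\le4\chi+\alpha\nu,\qquad(-\Delta+W_0)(\phi-\delta)\le8\psi+\nu.$$

Dropping $W_0$ and comparing successively with (2.2) gives the upper bounds. Applying $G$ instead gives exponential decay, uniformly for bounded $(z,R)$. Interior elliptic estimates extend this to derivatives of every order. The equations and the inequalities $Y^2\Phi\ge0$ pass to limits, so compactness follows. $\square$

The next lemma restricts the way in which admissibility can be lost.

**Lemma 3.2.** *Let $\Phi$ be any admissible function, and put $\tilde N=-L\Phi+f(\Phi)$. Suppose that $Y=X+a$ satisfies $Y^2\Phi=0$ at a point $(x_0,0)$. Then at that point*

$$\big(X+\tfrac32a\big)^2\tilde N\le-\tfrac52a^2\psi.$$

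*Proof.* Take $x_0=0$, and write $f$ for $f(\phi)$. Note that $\phi f'(\phi)=\frac32f$ and $\phi^2f''(\phi)=\frac34f$. Apply $1$, $X$ and $X^2$ to the definition of $\tilde N$. By the commutation relations, for all $x$ and $s=0$,

$$H\Phi=8\psi+\tfrac12f+\tilde N,\qquad H(X\Phi)=4\partial_sX\Phi+X\tilde N,\qquad H(X^2\Phi)=-f''(\phi)(X\Phi)^2+X^2\tilde N.$$

Linear combinations of these are

$$H(Y\Phi)=4\partial_sY\Phi+a\big(4\psi+\tfrac12f\big)+Y\tilde N,$$

$$H(Y^2\Phi)=8a\,\partial_sY\Phi-f''(\phi)(X\Phi)^2+\tfrac12a^2f+Y^2\tilde N.$$

At the origin $Y$ is a null vector of a nonnegative quadratic form, so $Y'Y\Phi=0$ there for every $Y'$. In particular $\partial_sY\Phi=0$ and $X\Phi=-a\phi$. Thus at the origin

$$\Delta Y\Phi=-a\big(4\psi+\tfrac12f\big)-Y\tilde N,\qquad\Delta Y^2\Phi=\tfrac14a^2f-Y^2\tilde N. \tag{3.8}$$

We also have there

$$\sum_m\partial_mX_mY\Phi=\Delta Y\Phi+14\,\partial_sY\Phi=\Delta Y\Phi,\qquad0\le T:=\sum_mX_m^2\Phi=\Delta\phi+14\psi=f+6\psi-\tilde N. \tag{3.9}$$

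Now evaluate the quadratic form at the point $(x,0)$ on the vector $Y+\frac a4\sum_mx_mX_m$. This gives the function

$$q(x)=Y^2\Phi+\frac a2\sum_mx_m\,X_mY\Phi+\frac{a^2}{16}\sum_{m,n}x_mx_n\,X_mX_n\Phi,$$

which is nonnegative and vanishes at $0$. Hence

$$0\le\Delta q(0)=\Delta Y^2\Phi+a\,\Delta Y\Phi+\tfrac18a^2T \tag{3.10}$$

$$\le\tfrac14a^2f-Y^2\tilde N-a^2\big(4\psi+\tfrac12f\big)-aY\tilde N+\tfrac14a^2(f+6\psi-\tilde N) \tag{3.11}$$

$$=-\tfrac52a^2\psi-\big(Y+\tfrac12a\big)^2\tilde N.$$

Line (3.10) comes from (3.9). Line (3.11) uses (3.8), (3.9) and the inequality $T/8\le T/4$. $\square$

**Lemma 3.3.** *Let $\Phi^*$ be an admissible solution. Every solution $\Phi$ sufficiently close to $\Phi^*$ is admissible, whatever its data $(z,R)$.*

*Proof.* We may assume that $\delta/2\le\phi\le M$, where $M=1+\sup\phi^*$. Set

$$c=\tfrac18f'(\delta/2),\qquad\Theta=1+e^{cs},\qquad\Phi_\epsilon=\Phi+\epsilon\Theta,\qquad|X|^2=2c|\xi|^2+c^2\kappa^2.$$

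In coordinates centered at any given point, we have at that point

$$X\Theta=c\kappa,\qquad X^2\Theta=|X|^2,\qquad X^2L\Theta=8c^2|\xi|^2\le4c|X|^2,$$

and the form $Y^2\Theta=2c|\xi|^2+(a+c\kappa)^2+a^2$ is positive definite.

Below we choose $\epsilon_0\in(0,1]$, depending only on $\delta$ and $M$. By (3.7), $\Phi_{\epsilon_0}$ is admissible if $\Phi$ is close enough to $\Phi^*$. Let $\epsilon$ be the least number in $[0,\epsilon_0]$ for which $\Phi_\epsilon$ is admissible, and suppose that $\epsilon>0$. As the center goes to infinity, the form (3.7) for $\Phi_\epsilon$ tends to the positive definite form $\delta a^2+\epsilon Y^2\Theta$. By minimality of $\epsilon$, there are then a point, which we take as the origin, and a $Y=X+a\ne0$ such that $Y^2\Phi_\epsilon=0$ there.

Admissibility of $\Phi_\epsilon$ gives $\chi\ge-c^2\epsilon$ everywhere. At a negative minimum of $\psi$, (3.2) yields $W\psi\ge-4c^2\epsilon$. Since $W\ge8c$, it follows that $\psi+c\epsilon\ge0$ everywhere. So Lemma 3.2, applied to $\Phi_\epsilon$, shows together with (3.4) that at the origin

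$$\big(X+\tfrac32a\big)^2(N+P)\le0,\qquad\text{where }P=f(\Phi_\epsilon)-f(\Phi)-\epsilon L\Theta. \tag{3.12}$$

At the origin $Y\Phi_\epsilon=XY\Phi_\epsilon=0$. With $\phi_\epsilon=\phi+2\epsilon$, this gives

$$X\Phi_\epsilon=-a\phi_\epsilon,\qquad X^2\Phi_\epsilon=a^2\phi_\epsilon,\qquad X\Phi=-a\phi_\epsilon-\epsilon c\kappa,\qquad X^2\Phi=a^2\phi_\epsilon-\epsilon|X|^2.$$

By the chain rule, with $C$ depending only on $\delta$ and $M$, we get $|P|\le C\epsilon$, $|XP|\le C\epsilon(|a|+|X|)$, and

$$X^2P\ge\epsilon(W-4c)|X|^2-C\epsilon\big(a^2+|a||X|+\epsilon|X|^2\big).$$

In view of (3.6), the left side of (3.12) is therefore at least

$$\tfrac94f(\delta)a^2+4c\epsilon|X|^2-C\epsilon\big(a^2+|a||X|+\epsilon|X|^2\big).$$

Since $C|a||X|\le c|X|^2+C^2a^2/(4c)$, this is strictly positive if $\epsilon_0$ is small enough. That contradicts (3.12), so $\epsilon=0$. $\square$

**Lemma 3.4.** *The linearization of (3.1)–(3.3) at an admissible solution is invertible.*

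*Proof.* We first show that

$$\int p\,\zeta H\zeta\ge0\qquad\text{for }\zeta\in\mathcal H^6. \tag{3.13}$$

Write $\zeta=\phi^{1/4}u$ and $B=\frac14\nabla\log\phi$. By Lemma 3.1 and the equations, $\Delta\phi\le f(\phi)=\frac23W\phi$ and $\Delta\psi\le W\psi$. As $p=\frac34\phi^{-1/2}\psi$, we obtain

$$\begin{aligned}
\frac43\int p\,\zeta H\zeta&=\int\psi u\Big(-\Delta u-2B\cdot\nabla u+\Big(W-\frac{\Delta\phi}{4\phi}+3|B|^2\Big)u\Big)\\
&=\int\psi\Big(|\nabla u-uB|^2+\Big(W-\frac{\Delta\phi}{4\phi}+2|B|^2\Big)u^2\Big)-\frac12\int u^2\Delta\psi\\
&\ge\Big(1-\frac16-\frac12\Big)\int W\psi u^2\ \ge\ 0.
\end{aligned}$$

An element $(\zeta,\zeta_1,\zeta_2)$ of the kernel of the linearization satisfies

$$H\zeta=8\zeta_1,\qquad H\zeta_1+p\zeta=4\zeta_2,\qquad H\zeta_2+2p\zeta_1+b\zeta=0,$$

where $b=f''(\phi)\chi+f'''(\phi)\psi^2=f''(\phi)\big(\chi-\psi^2/(2\phi)\big)\ge0$. Multiply the third equation by $\zeta$ and integrate. The first two give $\int\zeta H\zeta_2=2\int\zeta_1(H\zeta_1+p\zeta)$, and so

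$$2\int\zeta_1H\zeta_1+\frac12\int p\,\zeta H\zeta+\int b\,\zeta^2=0.$$

By (3.13), $\zeta_1=0$. Then $\zeta=0$ and $\zeta_2=0$. Invertibility follows from Section 2.4. $\square$

**Proposition 3.5.** *For every $C^1$ path of data $(z(\theta),R(\theta))$ on a compact interval, with $z_j(\theta)\ge0$, there is a corresponding $C^1$ path of admissible solutions.*

*Proof.* Suppose first that an admissible solution exists for the initial data. By Lemma 3.4 and the implicit function theorem, each admissible solution lies on a locally unique $C^1$ branch of solutions. By Lemma 3.3 this branch is locally admissible. If an admissible branch has been constructed for $\theta<\theta^*$, then by Lemma 3.1 it converges along some sequence $\theta_n\uparrow\theta^*$ to an admissible solution. By local uniqueness, the branch through that solution extends ours. So the branch continues over the whole interval.

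To obtain the initial solution, apply this argument to the path $(\theta z,R)$, $0\le\theta\le1$, starting from the admissible solution $\Phi=\delta$. $\square$

## 4. THE PAIR COEFFICIENTS $\omega_{ij}$

In this section we fix an admissible solution, and split $\psi$ and $\chi$ into contributions from the individual nuclei. Let $g_j,h_j\in\mathcal H^6$ solve

$$Hg_j=4h_j+\alpha\eta_j,\qquad Hh_j+pg_j=\alpha^2\eta_j. \tag{4.1}$$

They exist and are unique. Indeed $p\ge0$, and a solution $(g,h)$ of the homogeneous system satisfies $\int(4h^2+pg^2)=0$, so that $h=0$ and then $g=0$. Define

$$\omega_{ij}=\pi^{-2}\int\eta_i(\alpha^2g_j+\alpha h_j)=\pi^{-2}\int\big(g_jHh_i+h_jHg_i+pg_ig_j-4h_ih_j\big).$$

The second expression shows that $\omega_{ij}=\omega_{ji}$.

**Lemma 4.1.**

$$(a)\quad\psi=\sum_jz_jg_j,\qquad\chi=\sum_jz_jh_j,$$

$$(b)\quad\nabla\phi+2x\psi=2\sum_jz_jg_jR_j,\qquad\nabla\psi+2x\chi=2\sum_jz_jh_jR_j.$$

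*Proof.* Part (a) follows from (3.2), (3.3) and uniqueness. For (b), put $g=\partial_m\phi+2x_m\psi$ and $h=\partial_m\psi+2x_m\chi$. These lie in $\mathcal H^6$ by Lemma 3.1. Differentiating (3.1) and (3.2), and using $H(x_mu)=x_mHu-2\partial_mu$, we find that

$$Hg=4h+(\partial_m+2\alpha x_m)\nu,\qquad Hh+pg=\alpha(\partial_m+2\alpha x_m)\nu.$$

Since $(\nabla+2\alpha x)\eta_j=2\alpha\eta_jR_j$, uniqueness again gives the result. $\square$

We make no claim about the sign of $g_j$. What we need is that its absolute value is bounded by the unscreened function $k_j$.

**Lemma 4.2.** *For each $j$, $\ |g_j|\le k_j$ and $|h_j|\le l_j+\frac14Wk_j$.*

*Proof.* We drop the index $j$. For $\epsilon>0$ set $\bar g=k+\epsilon$ and $\bar h=l+\frac14W\bar g$. By (2.2),

$$H\bar g=4\bar h+\alpha\eta.$$

Because $W=\frac32\phi^{1/2}$, we have $-f'''(\phi)|\nabla\phi|^2=|\nabla W|^2/W$ and $W^2\ge f(\phi)f''(\phi)$. So by (3.1),

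$$HW=W^2+f''(\phi)\big(8\psi+f(\delta)+\nu-f(\phi)\big)+\frac{|\nabla W|^2}{W}\ge8p+\frac{|\nabla W|^2}W. \tag{4.2}$$

It follows that

$$H\bar h=\alpha^2\eta+Wl+\tfrac14\big(\bar g\,HW-2\nabla W\cdot\nabla k+W(4l+\alpha\eta)\big) \tag{4.3}$$

$$\ge\alpha^2\eta+2p\bar g+W\Big(2l-\frac{|\nabla k|^2}{4\bar g}\Big) \tag{4.4}$$

$$\ge\alpha^2\eta+p\bar g. \tag{4.5}$$

Here (4.3) comes from (2.2), line (4.4) from (4.2) after completing the square in $\nabla W$, and (4.5) from (2.3).

Let $\lambda$ be the least number with $|g|\le\lambda\bar g$ and $|h|\le\lambda\bar h$, and suppose that $\lambda>1$. The functions $\bar g,\bar h$ are bounded away from zero, while $g,h$ vanish at infinity. So one of the four nonnegative functions $\lambda\bar g\pm g$, $\lambda\bar h\pm h$ has a zero. At that zero, $H$ applied to the function is at most $0$. But everywhere

$$H(\lambda\bar g\pm g)=4(\lambda\bar h\pm h)+(\lambda\pm1)\alpha\eta>0,$$

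$$H(\lambda\bar h\pm h)\ge p(\lambda\bar g\mp g)+(\lambda\pm1)\alpha^2\eta>0.$$

Hence $\lambda\le1$. Now let $\epsilon\to0$. $\square$

**Proposition 4.3.** *Let $\beta=\alpha^{-1}(\delta+2Z\sqrt\alpha)^{1/2}$. Then $|\omega_{ij}|\le(1+\beta)\,\omega^0(D_{ij})$.*

*Proof.* By Lemma 3.1 and (2.1), $W/4\le\alpha\beta$. So Lemma 4.2 gives $|\alpha^2g_j+\alpha h_j|\le(1+\beta)(\alpha^2k_j+\alpha l_j)$, and Lemma 2.1 applies. $\square$

For nearby nuclei there is also a useful lower bound, which is needed only for Theorem 5.6. Set

$$l_j^\delta=G(\alpha^2\eta_j),\qquad k_j^\delta=G(4l_j^\delta+\alpha\eta_j),\qquad\omega^\delta(D_{ij})=\pi^{-2}\int\eta_i(\alpha^2k_j^\delta+\alpha l_j^\delta).$$

By (2.2) and monotone convergence, $l_j^\delta\uparrow l_j$, $k_j^\delta\uparrow k_j$ and $\omega^\delta\uparrow\omega^0$ as $\delta\downarrow0$.

**Proposition 4.4.** *There is an absolute constant $C$ such that, whenever $R_i\ne R_j$,*

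$$\omega_{ij}\ge\omega^\delta(D_{ij})-CZ^{1/2}D_{ij}^{-3/4}.$$

*Proof.* Let $\tilde W=W-W_0\ge0$ and $S=\tilde Wl_j+pk_j$. Put $u=l_j^\delta-h_j$ and $w=k_j^\delta-g_j$. By (4.1) and Lemma 4.2,

$$Hu=\tilde Wl_j^\delta+pg_j\le S,\qquad Hw=4u+\tilde Wk_j^\delta.$$

The maximum principle gives $u\le GS$ and $w\le G(4GS+\tilde Wk_j)$. Since $G$ is symmetric,

$$\begin{aligned}
\pi^2\big(\omega^\delta(D_{ij})-\omega_{ij}\big)&=\int\eta_i(\alpha u+\alpha^2w)\le\int\big(k_i^\delta S+l_i^\delta\tilde Wk_j\big)\\
&\le\int\big(\tilde W(k_il_j+l_ik_j)+pk_ik_j\big).
\end{aligned}$$

Write $d_n=|x-R_n|$. By Lemma 3.1 and Section 2.2, $\tilde W^2\le\frac94\sum_nz_nd_n^{-1}$ and $p^2\le\chi\le\sum_nz_nd_n^{-5}$. By (2.1) and symmetry in $i,j$, it remains to bound

$$\int d_i^{-3}d_j^{-5}\Big(\sum_nz_nd_n^{-1}\Big)^{1/2}\qquad\text{and}\qquad\int d_i^{-3}d_j^{-3}\Big(\sum_nz_nd_n^{-5}\Big)^{1/2}.$$

Both integrals are homogeneous of degree $-3/2$ in $R$, so we may take $D_{ij}=1$. By Cauchy–Schwarz their squares are at most

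$$\int d_i^{-3}d_j^{-5}\cdot\sum_nz_n\int d_i^{-3}d_j^{-5}d_n^{-1}\qquad\text{and}\qquad\int d_i^{-6}d_j^{-6}(1+d_i)^3\cdot\sum_nz_n\int(1+d_i)^{-3}d_n^{-5}.$$

These four integrands have local singularities of total order at most 6, and decay with order at least 8. Their integrals over $\mathbb R^7$ are bounded uniformly in $R_n$. So both products are at most $CZ$. $\square$

## 5. THE LIFTED ENERGY $J$

We now attach an energy to each admissible solution, and relate it to $E$. Let $J=\pi^{-2}\int_{\mathbb R^7}\Lambda$, where

$$\Lambda=\nu\big(\chi+2\alpha\psi+\alpha^2(\phi-\delta)\big)-|\nabla\psi|^2-\nabla\phi\cdot\nabla\chi+8\psi\chi-\big(f(\phi)-f(\delta)\big)\chi-f'(\phi)\psi^2.$$

Equations (3.1), (3.2) and (3.3) say that $J$ is stationary with respect to $\chi$, $\psi$ and $\phi$ respectively.

**Lemma 5.1.** *Along a $C^1$ path of admissible solutions, with fixed charges and $C^1$ positions $R_j(\theta)$,*

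$$\frac{dJ}{d\theta}=-\sum_{i<j}z_iz_j\,\omega_{ij}\,\frac{dD_{ij}}{d\theta}.$$

*Proof.* By stationarity, only the variation of $\nu$ contributes. Integrating by parts,

$$\pi^2\frac{dJ}{d\theta}=\sum_iz_i\dot R_i\cdot\int\eta_i\big(\nabla\chi+2\alpha\nabla\psi+\alpha^2\nabla\phi\big)$$

$$=\sum_iz_i\dot R_i\cdot\int\eta_i\Big(\alpha\big(\nabla\psi+2(x-R_i)\chi\big)+\alpha^2\big(\nabla\phi+2(x-R_i)\psi\big)\Big) \tag{5.1}$$

$$=2\pi^2\sum_{i,j}z_iz_j\,\omega_{ij}\,\dot R_i\cdot(R_j-R_i). \tag{5.2}$$

Line (5.1) uses $\int\eta_i\nabla u=2\alpha\int\eta_i(x-R_i)u$ with $u=\chi+\alpha\psi$, and (5.2) uses Lemma 4.1. The symmetry of $\omega_{ij}$ completes the proof. $\square$

**Lemma 5.2.** *If the $R_j$ lie in a three-dimensional coordinate subspace, then every admissible solution satisfies*

$$I_\alpha(R)-4\pi Z\delta\le J\le I_\alpha(R).$$

*Proof.* Write points of $\mathbb R^7$ as $(x,y)\in\mathbb R^3\times\mathbb R^4$, with the nuclei in $\{y=0\}$. By Lemma 4.1(b),

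$$\nabla_y\phi=-2y\psi,\qquad\nabla_y\psi=-2y\chi.$$

In particular $\Delta_y\phi=-8\psi$ at $y=0$. So by (3.1) and Lemma 3.1, $\phi(\cdot,0)$ satisfies the hypotheses of Lemma 2.3.

It also follows that $\phi,\psi,\chi$ depend on $y$ only through $\sigma=|y|^2$. As functions of $(x,\sigma)$ they satisfy $\phi_\sigma=-\psi$ and $\psi_\sigma=-\chi$, while $\nu_\sigma=-\alpha\nu$. Hence, for $\sigma>0$,

$$\partial_\sigma^2(2\sigma\psi^2)=4\sigma(\chi^2-\psi\chi_\sigma)-8\psi\chi=|\nabla_y\psi|^2+\nabla_y\phi\cdot\nabla_y\chi-8\psi\chi.$$

Consequently $\Lambda=\partial_\sigma^2A$, where

$$A=\nu(\phi-\delta)-\tfrac12|\nabla_x\phi|^2-2\sigma\psi^2-F(\phi).$$

Both $A$ and $\partial_\sigma A$ are continuous up to $\sigma=0$ and decay exponentially. On radial functions $dy=\pi^2\sigma\,d\sigma$. Therefore

$$J=\int_{\mathbb R^3}\int_0^\infty\sigma\,\partial_\sigma^2A\,d\sigma\,dx=\int_{\mathbb R^3}A(x,0)\,dx=J_3,$$

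and Lemma 2.3 gives the result. $\square$

**Theorem 5.3.** *For any charges $z_1,\dots,z_K>0$ and any two configurations $R,R'$ of distinct points in $\mathbb R^3$,*

$$|E(R)-E(R')|\le\sum_{i<j}z_iz_j\Big|\frac1{r_{ij}}-\frac1{r'_{ij}}\Big|.$$

*Proof.* For $0\le\theta\le\pi/2$, place the $j$th nucleus at

$$(R_j\cos\theta,\ R'_j\sin\theta,\ 0)\in\mathbb R^3\times\mathbb R^3\times\mathbb R.$$

Each $D_{ij}(\theta)=r_{ij}^2\cos^2\theta+r_{ij}'^2\sin^2\theta$ is monotone in $\theta$. Proposition 3.5 supplies a $C^1$ path of admissible solutions. By Lemma 5.1,

$$J(0)-J(\pi/2)=\sum_{i<j}z_iz_j\int_0^{\pi/2}\omega_{ij}\,\frac{dD_{ij}}{d\theta}\,d\theta. \tag{5.3}$$

By Lemma 5.2, the left side differs from $I_\alpha(R)-I_\alpha(R')$ by at most $4\pi Z\delta$. Applying Proposition 4.3 to the right side, we get

$$|I_\alpha(R)-I_\alpha(R')|\le4\pi Z\delta+4\pi(1+\beta)\sum_{i<j}z_iz_j\big|v_{\alpha/2}(r_{ij}^2)-v_{\alpha/2}(r_{ij}'^2)\big|.$$

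Let $\delta\to0$ and then $\alpha\to\infty$. Then $\beta\to0$, and Lemma 2.2 gives the theorem. $\square$

**Corollary 5.4.** *If $R'$ is an expansion of $R$, then $e(R')\ge e(R)$.*

*Proof.* By Theorem 5.3, $E(R)-E(R')\le U(R)-U(R')$. $\square$

*Remark* 5.5. The constant in Theorem 5.3 cannot be lowered, for any charges and any $K\ge2$. To see this, note that $e$ is bounded uniformly in $R$. It is at most $0$, as one sees by spreading out $\rho$. It is at least the energy of one atom of charge $Z$, since the functional defining it is an average of such atomic functionals. So for the configurations $\lambda R$ and $2\lambda R$, the ratio of the two sides of (1.1) tends to 1 as $\lambda\to0$.

**Theorem 5.6.** *There is a constant $C_0>0$, depending only on $\gamma$, such that for every expansion $R'$ of $R$,*

$$e(R')-e(R)\le C_0Z^{1/2}\sum_{i<j}z_iz_j\Big(\sqrt{r'_{ij}}-\sqrt{r_{ij}}\Big).$$

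*In particular $E(R')\le E(R)$, provided that $Z(r'_{ij})^3\le4/C_0^2$ for each pair with $r'_{ij}>r_{ij}$.*

*Proof.* In (5.3) we now have $dD_{ij}/d\theta\ge0$. By Proposition 4.4,

$$J(0)-J(\pi/2)\ge\sum_{i<j}z_iz_j\int_{r_{ij}^2}^{r_{ij}'^2}\big(\omega^\delta(D)-CZ^{1/2}D^{-3/4}\big)\,dD.$$

Take the same limits as before, using monotone convergence for $\omega^\delta$. With $C_0=C/\pi$, this yields

$$E(R)-E(R')\ge U(R)-U(R')-C_0Z^{1/2}\sum_{i<j}z_iz_j\Big(\sqrt{r'_{ij}}-\sqrt{r_{ij}}\Big),$$

which is the first assertion. The second follows because $r^{-1}+C_0Z^{1/2}r^{1/2}$ decreases in $r$ as long as $Zr^3\le4/C_0^2$. $\square$

*Remark* 5.7. The rest of Lieb's conjecture is not proved here. Monotonicity of $E$ for all neutral molecules would follow if the right side of (5.3) were nonnegative in the limit, but our estimates determine the sign of $\omega_{ij}$ only at short range. For a positive ion, $f(u)$ becomes $(u-\mu)_+^{3/2}$ with $\mu>0$. Then $f'$ is no longer concave, and the proofs of Lemmas 3.2, 3.4 and 4.2 do not apply.
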